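\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title{\bf On the well-posedness of KdV equations \\ with low-power nonlinearities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the generalized Korteweg--de Vries equation with the flux $|u|^\alpha u$, $0<\alpha<1$, which has no second derivative at the origin. For $\alpha>\frac45$, we prove global well-posedness in the energy space $H^1(\R)$, with uniqueness among all weak solutions bounded in $H^1$ and with Lipschitz dependence on the data in the $L^2$ norm. For every $\alpha<\frac45$, this Lipschitz dependence fails on arbitrarily small balls of $H^1(\R)$. We also prove local well-posedness in $H^3(\R)$ for $\alpha>\frac25$, a range which contains the Schamel equation. No weighted decay and no pointwise lower bound are imposed on the data.
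\end{abstract}

\section{Introduction}

Ion-acoustic waves in a plasma with trapped electrons are described by the generalized Korteweg--de Vries (KdV) equation
\begin{equation}\label{gKdV}
u_t+u_{xxx}+f(u)_x=0,\qquad (t,x)\in\R\times\R,
\end{equation}
with a nonlinearity of low power,
\begin{equation}\label{power}
f(u)=\pm|u|^\alpha u\quad\mbox{or}\quad f(u)=\pm|u|^{1+\alpha},\qquad 0<\alpha<1.
\end{equation}
The model derived by Schamel \cite{Sch} has $\alpha=\frac12$. Other KdV equations that are singular at $u=0$ arise from granular chains \cite{JP}. Unless stated otherwise, we only assume that $f\in C^1(\R)$ and
\begin{equation}\label{holder}
f(0)=f'(0)=0,\qquad |f'(r)-f'(r')|\le C_f|r-r'|^\alpha,\quad r,r'\in\R.
\end{equation}
Equation (\ref{gKdV}) formally conserves the $L^2$ norm and the energy
\[
E(u)=\int_\R\Big[\frac12u_x^2-\Phi(u)\Big]dx,\qquad \Phi(u):=\int_0^uf(r)\,dr .
\]

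Our aim is to decide whether the Cauchy problem for (\ref{gKdV}) can be well-posed in the energy space $H^1(\R)$, or in any Sobolev space, when $\alpha<1$. The obstacle is uniqueness. The difference $w=u-\tilde u$ of two solutions satisfies
\begin{equation}\label{lin}
w_t+w_{xxx}+(aw)_x=0
\end{equation}
with $a=\int_0^1f'(\tilde u+rw)\,dr$. The usual $L^2$ estimate for (\ref{lin}) requires $a_x\in L^1_tL^\infty_x$. However, $f'(u)$ is only H\"older continuous at a simple zero of $u$, no matter how smooth $u$ is.

For integer powers, Kenig, Ponce, and Vega \cite{KPV} recovered the derivative in the nonlinear term by local smoothing. Their argument calls for $f'(u)\in L^2_xL^\infty_t$. For the powers (\ref{power}) this means $u\in L^{2\alpha}_xL^\infty_t$, a spatial decay which no Sobolev norm provides. Accordingly, the results available for $\alpha<1$ are set in weighted spaces. Ginibre and Tsutsumi \cite{GT} proved uniqueness for data with algebraic decay on the right. Linares, Miyazaki, and Ponce \cite{LMP} proved local well-posedness for smooth weighted data which are bounded below by a negative power of $1+|x|$, and thus have no zeros. Friedman, Ria\~no, Roudenko, Son, and Yang \cite{FRRSY} extended that result to fractional weights. To our knowledge, well-posedness in an unweighted space $H^s(\R)$ has remained open for every $\alpha<1$ and every $s$.

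We start from the scheme that Carles and Pelinovsky \cite{CP} used for the nonlinearity $u\log|u|$. They regularize the nonlinearity at the origin and obtain global weak solutions by compactness. They then estimate the difference of two solutions in $L^2$ in terms of $\|\partial_x\log|u|\|_{L^\infty}$, which gives uniqueness as long as this quantity is finite. Both steps carry over to (\ref{gKdV}). The first one supplies our solutions. The second one supplies the stability estimate behind our counterexample. The main new work is to obtain an $L^2$ estimate with no condition on $\partial_x\log|u|$.

By a \emph{weak solution} on an interval $I$ we mean a real function $u\in L^\infty_{\rm loc}(I,H^1(\R))$ satisfying (\ref{gKdV}) in the sense of distributions. Such a function belongs to $C(I,L^2(\R))$, so its initial value is well defined. Our main result is the following.

\begin{theo}\label{th-main}
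Let $\frac45<\alpha<1$. For every $u_0\in H^1(\R)$, equation (\ref{gKdV}) has a solution $u\in C(\R,H^1(\R))$ with $u(0)=u_0$, and every weak solution with this initial value coincides with $u$. The $L^2$ norm and the energy are conserved, and the map $u_0\mapsto u$ is continuous from $H^1(\R)$ to $C([-T,T],H^1(\R))$ for every $T>0$. Any two solutions satisfy
\begin{equation}\label{lip}
\|u(t)-\tilde u(t)\|_{L^2}\le Ce^{C|t|}\|u_0-\tilde u_0\|_{L^2},\qquad t\in\R,
\end{equation}
where $C$ depends only on $\alpha$, $C_f$, and an upper bound for the $H^1$ norms of $u_0$ and $\tilde u_0$.
\end{theo}

For $f(u)=|u|^\alpha u$, equation (\ref{gKdV}) has the solitary waves $Q_c(x-ct)$, where
\[
Q_c(x)=\Big(\frac{(2+\alpha)c}{2}\Big)^{1/\alpha}{\rm sech}^{2/\alpha}\Big(\frac{\alpha\sqrt c}{2}x\Big),\qquad c>0.
\]
Theorem \ref{th-main} provides the Cauchy theory which the classical variational proof of their stability presupposes.

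\begin{cor}\label{cor}
Let $f(u)=|u|^\alpha u$ with $\frac45<\alpha<1$, and let $c>0$. For every $\eps>0$ there is $\delta>0$ such that every weak solution with $\|u(0)-Q_c\|_{H^1}\le\delta$ satisfies $\inf_{y}\|u(t)-Q_c(\cdot-y)\|_{H^1}\le\eps$ for all $t$.
\end{cor}

The next theorem shows that the number $\frac45$ in Theorem \ref{th-main} cannot be lowered.

\begin{theo}\label{th-sharp}
Let $f$ be given by (\ref{power}) with $0<\alpha<\frac45$, and let $1\le s<\frac1\alpha-\frac14$. There are positive Schwartz functions $u_{0,n}\neq\tilde u_{0,n}$, both tending to zero in $H^s(\R)$, and positive times $t_n\to0$, such that any weak solutions $u_n,\tilde u_n$ with these data satisfy
\[
\frac{\|u_n(t_n)-\tilde u_n(t_n)\|_{L^2}}{\|u_{0,n}-\tilde u_{0,n}\|_{L^2}}\to\infty\quad\mbox{as}\quad n\to\infty .
\]
\end{theo}

For the Schamel equation, an estimate like (\ref{lip}) therefore needs at least $\frac74$ derivatives. Three derivatives are enough.

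\begin{theo}\label{th-H3}
Let $\frac25<\alpha<1$ and $R>0$. There is $T>0$ such that every $u_0$ with $\|u_0\|_{H^3}\le R$ generates a solution $u\in C([-T,T],H^3(\R))$ of (\ref{gKdV}). It is unique in $L^\infty((-T,T),H^3(\R))$ and depends continuously on $u_0$ in $H^3(\R)$.
\end{theo}

The proofs of Theorems \ref{th-main} and \ref{th-H3} rest on the fact that (\ref{lin}) is stable in $L^2$ if $a$ is bounded and has slightly more than one third of a derivative in \emph{time}. No regularity in $x$ is needed. Set
\[
\delta_\theta g(t,x):=g(t+\theta,x)-g(t,x),\qquad
\|g\|_S:=\sup_{t_0\in\R}\|g\|_{L^2((t_0,t_0+1),L^\infty(\R))}.
\]
The following theorem says that, in this norm, every weak solution has almost the same time regularity as a solution of the Airy equation with data in $H^1(\R)$.

\begin{theo}\label{th-reg}
Let $\frac45<\alpha<1$ and $0<\sigma<\frac54$. Every weak solution $u\in L^\infty(\R,H^1(\R))$ satisfies
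\begin{equation}\label{Hsigma}
\|\delta_\theta u\|_S\le C|\theta|^{\sigma/3},\qquad\theta\in\R,
\end{equation}
where $C$ depends only on $\alpha$, $C_f$, $\sigma$, and an upper bound for $\|u\|_{L^\infty H^1}$.
\end{theo}

\begin{rem}
The threshold has a simple heuristic explanation. A wave packet of frequency $N$ and unit $H^1$ norm can keep the amplitude $N^{-5/4}$ for a unit time. Its self-interaction then turns its phase at the rate $N^{1-5\alpha/4}$, which is bounded exactly when $\alpha\ge\frac45$.
\end{rem}

Several of our tools have well-known ancestors. Mollifying a coefficient in time at a frequency-dependent scale is due to Colombini, De Giorgi, and Spagnolo \cite{CDS}. We combine it with a normal form correction of the energy, in the spirit of \cite{HITW}. Trading space derivatives for time derivatives goes back to Kato \cite{Kato87}; it was used for derivative Schr\"odinger equations of low power by Pineau and Taylor \cite{PT}. We deduce an $L^2_tL^\infty_x$ bound from the overlap of wave packets, as Smith and Tataru \cite{ST} do for wave equations, and our count of overlaps is C\'ordoba's \cite{Cor}. The phase decoherence in Theorem \ref{th-sharp} is the mechanism used in \cite{CCT} for smooth nonlinearities.

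The paper is organized as follows. Section 2 contains the proof of Theorem \ref{th-H3} and derives Theorem \ref{th-main} and Corollary \ref{cor} from Theorem \ref{th-reg}. Section 3 is devoted to Theorem \ref{th-reg}. Section 4 gives the proof of Theorem \ref{th-sharp} and lists the cases left open.

\section{Solutions of the low-power KdV equation}

We first construct weak solutions for all $\alpha\in(0,1)$, following \cite{CP}. Then we study the linear equation (\ref{lin}) and apply the result in $H^1(\R)$ and in $H^3(\R)$. We write $A\lesssim B$ for $A\le CB$, and $\la z\ra=(1+z^2)^{1/2}$.

Two elementary facts will be used repeatedly. If $u$ is a weak solution bounded in $H^1$, then $u_t$ is bounded in $H^{-2}$, and interpolation gives
\begin{equation}\label{incr}
\|u(t+\theta,\cdot+y)-u(t,\cdot)\|_{L^2}\lesssim|\theta|^{1/3}+|y|,\qquad
\|\delta_\theta u(t)\|_{L^\infty}\lesssim|\theta|^{1/6}.
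\end{equation}
Next, if $w\in L^\infty H^1$ solves $w_t+w_{xxx}+g_x=z$ with $g,z\in L^\infty L^2$, then mollification in $x$ shows that
\begin{equation}\label{L2id}
\frac12\frac{d}{dt}\|w\|_{L^2}^2=\int_\R(gw_x+zw)\,dx .
\end{equation}
Taking $w=u$ and $g=f(u)$, we see that every weak solution conserves the $L^2$ norm.

\subsection{Regularization and weak solutions}\label{sec-weak}

Fix a smooth, compactly supported probability density $\varrho$. Let $f_\eps$ be the convolution of $f$ with $\eps^{-1}\varrho(\cdot/\eps)$, minus its Taylor polynomial of degree one at the origin. Then $f_\eps$ is smooth, satisfies (\ref{holder}) with the same constant, and $|f_\eps'-f'|\lesssim\eps^\alpha$.

We use the following theorem of Kato \cite{Kato83}. If the flux $g$ is smooth and $\limsup_{|r|\to\infty}r^{-4}g'(r)\le0$, then every datum in $H^\infty(\R)$ generates a global solution of $u_t+u_{xxx}+g(u)_x=0$. This solution is smooth in $t$ with values in $H^\infty(\R)$ and conserves the $L^2$ norm and the energy.

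Let $u^\eps$ be the solution with flux $f_\eps$ and with data $u_0^\eps\in H^\infty$ converging to $u_0$ in $H^1$. The primitive of $f_\eps$ satisfies $|\Phi_\eps(r)|\lesssim|r|^{2+\alpha}$, and
\[
\int_\R|u|^{2+\alpha}dx\le\|u\|_{L^2}^{2+\alpha/2}\|u_x\|_{L^2}^{\alpha/2}.
\]
Hence the conservation laws bound $u^\eps$ in $L^\infty(\R,H^1)$ in terms of $\|u_0\|_{H^1}$.

By (\ref{incr}) and the Arzel\`a--Ascoli theorem, a subsequence converges locally uniformly on $\R^2$, and weakly in $H^1$ for each $t$. The limit $u\in L^\infty(\R,H^1)$ is a weak solution with $u(0)=u_0$. Since $u$ conserves the $L^2$ norm, $u^\eps(t)\to u(t)$ strongly in $L^2$, and by (\ref{incr}) this convergence is locally uniform in $t$. Together with $|\Phi_\eps(r)-\Phi(r)|\lesssim\eps^\alpha r^2$, it implies convergence of the potential energies. Weak lower semicontinuity now gives
\begin{equation}\label{Eineq}
E(u(t))\le E(u_0),\qquad t\in\R .
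\end{equation}

\subsection{The linear equation with a rough coefficient}

\begin{lem}\label{lem-lin}
Let $I$ be a compact interval and $\nu>\frac13$. Let $a$ be real and continuous on $\R^2$, with
\[
|a|\le A,\qquad \int_I\|\delta_\theta a(t)\|_{L^\infty}\,dt\le K|\theta|^\nu\quad\mbox{for all }\theta\in\R .
\]
Then every real solution $w\in L^\infty(I,H^1(\R))$ of (\ref{lin}) satisfies
\[
\|w(t)\|_{L^2}\le2e^{C(K+|I|)}\|w(t')\|_{L^2},\qquad t,t'\in I,
\]
where $C$ depends only on $A$ and $\nu$.
\end{lem}

To prove the lemma, take an even function $\psi_0\in C_0^\infty(-2,2)$ equal to $1$ on $[-1,1]$, and put $P_N=\psi_0(D_x/N)$, where $D=-i\partial$ and $N$ is dyadic. Let $\Pi_N(w,w):=(P_Nw)^2-(P_{N/2}w)^2$. This is a bilinear Fourier multiplier whose symbol $\pi(\xi_1/N,\xi_2/N)$ is smooth and supported where $|\xi_1|+|\xi_2|\simeq N$. Let $B_N$ be the symmetric bilinear multiplier with the symbol
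\[
\frac{\pi(\xi_1/N,\xi_2/N)}{\xi_1^2-\xi_1\xi_2+\xi_2^2}.
\]
Both symbols have integrable Fourier transforms. By scaling,
\begin{equation}\label{bil}
\begin{gathered}
\|\partial_x\Pi_N(w,w)\|_{L^1}\lesssim N\|w\|_{L^2}^2,\qquad
\|B_N(w,w)\|_{L^1}\lesssim N^{-2}\|w\|_{L^2}^2,\\
\|B_N(g_x,w)\|_{L^1}\lesssim N^{-1}\|g\|_{L^2}\|w\|_{L^2}.
\end{gathered}
\end{equation}
Since $\xi_1^3+\xi_2^3=(\xi_1+\xi_2)(\xi_1^2-\xi_1\xi_2+\xi_2^2)$, equation (\ref{lin}) implies
\begin{equation}\label{nf}
\partial_tB_N(w,w)=\partial_x\Pi_N(w,w)-2B_N((aw)_x,w).
\end{equation}
Define $a^N(t,x):=\int\varrho(r)a(t-N^{-3}r,x)\,dr$. Then $|a^N|\le A$ and
\begin{equation}\label{aN}
\int_I\big(\|a-a^N\|_{L^\infty}+N^{-3}\|\partial_ta^N\|_{L^\infty}\big)dt\lesssim KN^{-3\nu}.
\end{equation}

By (\ref{L2id}), we have $\frac{d}{dt}\|w\|_{L^2}^2=\int a\,\partial_x(w^2)\,dx$. We insert $w^2=(P_{N_0}w)^2+\sum_{N>N_0}\Pi_N(w,w)$, write $a=(a-a^N)+a^N$ in the $N$th term, and use (\ref{nf}). The result is that
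\begin{equation}\label{Qid}
\|w(t)\|_{L^2}^2-\mathcal Q[a,w](t)\quad\mbox{is constant on }I,
\end{equation}
where
\begin{align*}
\mathcal Q[a,w](t)&:=\sum_{N>N_0}\int_\R a^NB_N(w,w)\,dx+\int_{\min I}^t\mathcal S(t')\,dt',\\
\mathcal S&:=\int_\R a\,\partial_x(P_{N_0}w)^2dx+\sum_{N>N_0}\int_\R(a-a^N)\,\partial_x\Pi_N(w,w)\,dx\\
&\qquad+\sum_{N>N_0}\int_\R\big[2a^NB_N((aw)_x,w)-(\partial_ta^N)B_N(w,w)\big]dx .
\end{align*}
By (\ref{bil}), we can fix $N_0=N_0(A)$ so that the first sum in $\mathcal Q$ is at most $\frac12\|w\|_{L^2}^2$ in absolute value. By (\ref{bil}) and (\ref{aN}), $|\mathcal S(t)|\le k(t)\|w(t)\|_{L^2}^2$ with
\[
\int_Ik\,dt\lesssim|I|\Big(AN_0+A^2\sum_NN^{-1}\Big)+K\sum_NN^{1-3\nu}\lesssim|I|+K .
\]
Gronwall's inequality for $\|w\|_{L^2}^2-\sum_{N>N_0}\int a^NB_N(w,w)\,dx$ proves Lemma \ref{lem-lin}.

\subsection{Well-posedness in the energy space}

Let $\alpha>\frac45$ and assume Theorem \ref{th-reg}. Consider two weak solutions $u,\tilde u$ on a compact interval. By attaching at the endpoints the solutions of Section \ref{sec-weak}, we may suppose that both belong to $L^\infty(\R,H^1)$. Their difference solves (\ref{lin}) with a bounded continuous coefficient satisfying
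\begin{equation}\label{deltaa}
|\delta_\theta a|\lesssim|\delta_\theta u|^\alpha+|\delta_\theta\tilde u|^\alpha .
\end{equation}
Choose $\sigma\in(\frac1\alpha,\frac54)$. By (\ref{Hsigma}) and H\"older's inequality, Lemma \ref{lem-lin} applies on every unit interval, with $\nu=\alpha\sigma/3>\frac13$ and with the same $K$. This gives (\ref{lip}) and uniqueness.

By uniqueness, the solution constructed from the datum $u(t)$ at time $t$ is $u$ itself. So (\ref{Eineq}) holds in both directions, and the energy is conserved. The potential energy is continuous for the $L^2$ topology on bounded sets of $H^1$. Hence $\|u_x(t)\|_{L^2}$ is continuous, and weak continuity improves to $u\in C(\R,H^1)$. In the same way, if $u_{0,n}\to u_0$ in $H^1$ and $t_n\to t$, then $u_n(t_n)\to u(t)$ in $L^2$ by (\ref{lip}). The energies converge, so the convergence holds in $H^1$. This completes the proof of Theorem \ref{th-main}.

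For Corollary \ref{cor}, we recall a result of Cazenave and Lions \cite{CL}, valid for $0<\alpha<4$: a sequence of real functions whose $L^2$ norms and energies tend to those of $Q_c$ has a subsequence converging in $H^1$, after translations, to $Q_c$ or $-Q_c$. By the conservation laws, a solution starting near $Q_c$ stays near the union of the orbits of $Q_c$ and $-Q_c$. By continuity in time, it stays near the first one.

\subsection{Well-posedness in $H^3(\R)$}

Let $\alpha>\frac25$, and take $u_0^\eps\to u_0$ in $H^3$. The function $w^\eps=u^\eps_t$ solves (\ref{lin}) with $a^\eps=f_\eps'(u^\eps)$. For an interval $I\ni0$, set $Y(I):=1+\sup_I\|w^\eps\|_{L^2}$. Outside $I$, we replace $a^\eps$ by its value at the nearest endpoint. The equation and the $H^1$ bound give $\|u^\eps\|_{H^3}\lesssim Y(I)$ on $I$. Hence, for $t,t+\theta\in I$,
\begin{equation}\label{56}
\|\delta_\theta u^\eps(t)\|_{L^\infty}\lesssim\|\delta_\theta u^\eps(t)\|_{L^2}^{5/6}\|\delta_\theta u^\eps(t)\|_{H^3}^{1/6}\lesssim Y(I)|\theta|^{5/6}.
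\end{equation}
Lemma \ref{lem-lin} with $\nu=5\alpha/6>\frac13$ yields
\[
Y(I)\le2Y(\{0\})\exp\big(C|I|Y(I)^\alpha\big).
\]
A continuity argument gives $Y(I)\le4Y(\{0\})$ for $I=[-T,T]$, where $T$ depends on $R$ but not on $\eps$. Thus the limit $u$ belongs to $L^\infty(I,H^3)$. Estimate (\ref{56}) is valid for every solution in this class. So (\ref{deltaa}) and Lemma \ref{lem-lin} give uniqueness and Lipschitz dependence in $L^2$.

It remains to prove strong continuity in $H^3$. The series defining $\mathcal Q[a,w]$ converge uniformly when $A$, $K$, and $\|w\|_{L^\infty L^2}$ are bounded. Under these bounds, each term is continuous with respect to convergence of $a$ in $L^\infty$ and of $w$ in $C(I,H^{-1})$. Indeed, each factor $w$ carries a frequency cut-off, except the one in the product $aw$. That product converges weakly in $L^2$ and is paired with a function converging strongly. Therefore $\mathcal Q[a,w]\in C(I)$ depends continuously on $(a,w)$ in this sense.

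By interpolation, $u^\eps\to u$ in $C(I,H^2)$, so $w^\eps\to u_t$ in $C(I,H^{-1})$. Also $w^\eps(0)\to u_t(0)$ in $L^2$. Passing to the limit in (\ref{Qid}), we find that
\[
\|u_t(t)\|_{L^2}^2-\mathcal Q[f'(u),u_t](t)
\]
does not exceed its value at $t=0$. After decreasing $T$, the construction can be launched from any time in $I$ and covers all of $I$. By uniqueness, the above quantity is then constant. Consequently $\|u_t(t)\|_{L^2}$ is continuous in $t$, and it converges uniformly on $I$ when the data converge in $H^3$. Combined with weak convergence, this shows that $u_t\in C(I,L^2)$ depends continuously on $u_0$. Since $u_{xxx}=-u_t-f'(u)u_x$, the proof of Theorem \ref{th-H3} is complete.

\section{Time regularity of weak solutions}

Let $u\in L^\infty(\R,H^1)$ be a weak solution, let $\frac45<\alpha<1$, and put $a:=f'(u)$. By (\ref{incr}), the bound (\ref{Hsigma}) holds for $0<\sigma\le\frac12$. We assume (\ref{Hsigma}) for some $\sigma\in[\frac12,\frac54)$, set
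\[
\mu:=\max(0,1-\alpha\sigma),
\]
and prove (\ref{Hsigma}) for every positive $\sigma'<\frac54-\mu=\min(\frac54,\frac14+\alpha\sigma)$. Since
\[
\tfrac14+\alpha\sigma-\sigma\ge\tfrac54\alpha-1>0,
\]
finitely many such steps give Theorem \ref{th-reg}.

We decompose $u$ according to its \emph{time} frequency and regard $x$ as the evolution variable. In this picture $a$ is a real potential, and only its variation in time can move mass between frequencies. Throughout the section, $\|\cdot\|$ is the norm of $L^2(\R^2)$.

\subsection{Reduction to a first-order equation in $x$}

Let $\psi(\tau)=\psi_0(\tau)-\psi_0(8\tau)$ for $\tau>0$, and $\psi(\tau)=0$ for $\tau\le0$. Set $u_1:=\psi_0(D_t)u$ and $u_N:=\psi(D_t/N^3)u$ for dyadic $N\ge2$, so that $u=u_1+2\,{\rm Re}\sum_{N\ge2}u_N$. The kernel of $\psi(D_t)$ has mean zero. Hence (\ref{incr}) and (\ref{Hsigma}) give
\begin{equation}\label{uN}
\|u_N\|_{L^\infty L^2}\lesssim N^{-1},\qquad\|u_N\|_S\lesssim N^{-\sigma}.
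\end{equation}
Conversely, $\|\delta_\theta u\|_S\lesssim\sum_N\min(1,N^3|\theta|)\|u_N\|_S$. It is therefore enough to prove, for large $N$, that
\begin{equation}\label{goal}
\|u_N\|_S\lesssim N^{-5/4+\mu}(\log N)^{1/2}.
\end{equation}

Let $\zeta$ be the convolution of $\la t\ra^{-2}$ with a nonnegative, nonzero Schwartz function whose Fourier transform is supported in $[-\frac12,\frac12]$. Then $\zeta\simeq\la t\ra^{-2}$ and $|\zeta'|\lesssim\zeta$. Put $V_N:=\zeta(t)u_N$. We have $\|V_N\|\lesssim N^{-1}$, and for $N\ge2$ the time frequencies of $V_N$ lie in $[N^3/16,3N^3]$. H\"older's inequality, first in $x$ and then in $t$, gives
\begin{equation}\label{prod}
\big\|\zeta|g_1|^\alpha g_2\big\|\lesssim\|g_1\|_{L^\infty L^2}^\alpha\|g_2\|_{L^\infty L^2}^{1-\alpha}\|g_2\|_S^\alpha .
\end{equation}

We say that a convolution operator in $(t,x)$, or in $t$ alone, has \emph{size} $m$ if its kernel $k$ satisfies
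\[
\int(1+N^3|\theta|+N|y|)^l\,|k(\theta,y)|\,d\theta\,dy\le C_l\,m\quad\mbox{for every }l\ge0,
\]
with $C_l$ independent of $N$. Let $\mathcal K$ have size $m$. The commutator $[\mathcal K,a]u_N$ is an average of increments of $a$ multiplied by translates of $u_N$. Thus (\ref{holder}), (\ref{incr}), (\ref{uN}), and (\ref{prod}), together with $\zeta(t-\theta)\lesssim\la\theta\ra^2\zeta(t)$, imply
\begin{equation}\label{comm}
\|\zeta[\mathcal K,a]u_N\|+\|[\mathcal K,a]V_N\|\lesssim mN^{-1-\alpha\sigma}\le mN^{-2+\mu}.
\end{equation}

Fix a real function $\tilde\psi\in C_0^\infty(0,\infty)$ equal to $1$ on $[\frac1{32},4]$, and define
\[
p(\tau):=\tilde\psi(\tau/N^3)\,\tau^{1/3},\qquad q(\tau):=\tfrac13\tilde\psi(\tau/N^3)\,\tau^{-1/3}.
\]
The self-adjoint operators $p=p(D_t)$ and $q=q(D_t)$ have sizes $N$ and $N^{-1}$. We claim that, for $N\ge2$,
\begin{equation}\label{first}
\partial_xV_N=ipV_N+iaqV_N+F_N,\qquad\|F_N\|\lesssim N^{-3+\mu}.
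\end{equation}

To see this, let $G:=\psi(D_t/N^3)f(u)$, and let $k$ be the kernel of $\psi(D_t/N^3)$. Since $\int k=0$, we have $G=\int k(\theta)\,\delta_{-\theta}f(u)\,d\theta$. Therefore $\|G\|_{L^\infty L^2}\lesssim N^{-1}$, and Taylor's formula and (\ref{prod}) give
\begin{equation}\label{G1}
G=au_N+G_1,\qquad|G_1|\lesssim\int|k(\theta)|\,|\delta_{-\theta}u|^{1+\alpha}d\theta,\qquad\|\zeta G_1\|\lesssim N^{-1-\alpha\sigma}.
\end{equation}
Equation (\ref{gKdV}) yields $(D_x^3-D_t)u_N=D_xG$. With $\lambda=\tau^{1/3}$ and $e=\xi^2+\xi\lambda+\lambda^2$, we have
\[
\xi^3-\tau=(\xi-\lambda)e,\qquad\frac\xi e=\frac1{3\lambda}-\frac{(\xi-\lambda)^2}{3\lambda e}.
\]
Let $\mathcal R$ and $\mathcal R_1$ be the multipliers with symbols $\tilde\psi(\tau/N^3)\xi/e$ and $-\tilde\psi(\tau/N^3)(\xi-\lambda)/(3\lambda e)$. The two roots of $e$ have imaginary parts $\pm\sqrt3\lambda/2$. By partial fractions in $\xi$ and scaling, $\mathcal R$ and $\mathcal R_1$ have sizes $N^{-1}$ and $N^{-2}$. The two identities above give
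\[
(D_x-p)u_N=\mathcal RG,\qquad \mathcal Ru_N=qu_N+\mathcal R_1(D_x-p)u_N,
\]
and hence
\[
(D_x-p-aq)u_N=\mathcal RG_1+[\mathcal R,a]u_N+a\mathcal R_1\mathcal RG .
\]
After multiplication by $\zeta$, the first two terms on the right are $O(N^{-3+\mu})$ in $L^2(\R^2)$ by (\ref{G1}) and (\ref{comm}), and the third is $O(N^{-4})$. Finally, the bound $|\zeta(t-\theta)-\zeta(t)|\lesssim|\theta|\la\theta\ra^2\zeta(t)$ gives $\|[p,\zeta]u_N\|+\|[q,\zeta]u_N\|\lesssim N^{-3}$. This proves (\ref{first}).

\subsection{Flux through fast lines}

A wave with time frequency $M^3$ travels with speed of order $M^2$. We estimate its mass near a line that moves much faster.

\begin{lem}\label{lem-flux}
There is $\eta\in(0,1)$ such that, for all dyadic $M\ge1$, $s\in\R$, $0\le\kappa\le\eta M^{-2}$, and $h\ge\eta^{-1}M^{-3}$,
\[
\iint_{\R^2}\rho\,|V_M|^2\,dt\,dx\lesssim M^{-2+\mu},\qquad\rho:=\frac1h\Big\la\frac{t+\kappa x-s}{h}\Big\ra^{-2}.
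\]
\end{lem}

Since $\rho\le M^3$, only large $M$ need be considered. We use the previous subsection with $N=M$ and write $V=V_M$. Let $\phi:=\arctan((t+\kappa x-s)/h)$, so that $\phi_t=\rho$ and $\phi_x=\kappa\rho$. Let $(\cdot,\cdot)$ be the inner product of $L^2(dt)$, and set $\mathcal I(x):=(\rho V,V)$. By (\ref{first}),
\begin{equation}\label{fluxid}
\begin{split}
\frac{d}{dx}(\phi V,V)={}&\kappa\mathcal I+(i[\phi,p]V,V)+(i[\phi,q]aV,V)\\
&+(i\phi[a,q]V,V)+2\,{\rm Re}\,(\phi F_M,V).
\end{split}
\end{equation}

We have $|\rho_t|\le\rho/h$ and $\rho(t-\theta)\le2\la\theta/h\ra^2\rho(t)$. In particular, an operator in $t$ of size $m$ has norm $O(m)$ on $L^2(\rho\,dt)$. Expanding $\phi(t)-\phi(t-\theta)$ under the kernels of $q$ and $p$, and using $(hM^3)^{-1}\le\eta$, we obtain
\[
|([\phi,q]aV,V)|\lesssim M^{-4}\mathcal I,\qquad
(i[\phi,p]V,V)=-(\rho\,p'(D_t)V,V)+O(\eta M^{-2}\mathcal I).
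\]
On the frequency support of $V$ we have $p'=3q^2$. Commuting one factor $q$ with $\rho$ gives
\[
(\rho\,p'(D_t)V,V)=3(\rho\,qV,qV)+O(\eta M^{-2}\mathcal I).
\]
Moreover, $V$ is recovered from $qV$ by an operator of size $M$, so $(\rho\,qV,qV)\gtrsim M^{-2}\mathcal I$.

For small $\eta$ and large $M$, the real part of the first line on the right of (\ref{fluxid}) is therefore at most $-cM^{-2}\mathcal I$, with $c>0$. We integrate (\ref{fluxid}) over $x\in\R$. There are no boundary terms because $V\in H^1(\R^2)$. By (\ref{comm}) and (\ref{first}),
\[
M^{-2}\int_\R\mathcal I\,dx\lesssim\|V\|\big(\|[a,q]V\|+\|F_M\|\big)\lesssim M^{-4+\mu},
\]
which proves Lemma \ref{lem-flux}.

\subsection{Transport of wave packets}

Fix a large $N$ and put $h:=N^{-3/2}$. Take $\omega\in C_0^\infty(-1,1)$ with $\sum_{j\in\mathbb Z}\omega(\cdot-j)=1$, and set
\[
\omega_j:=\omega(hD_t-j),\qquad v_j:=\omega_jV_N,\qquad\tau_j:=j/h,\qquad\kappa_j:=p'(\tau_j).
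\]
We keep only the $O(1/h)$ indices for which $\tau_j$ is within $1/h$ of $[N^3/16,3N^3]$. For these indices,
\begin{equation}\label{slopes}
\kappa_j\simeq N^{-2},\qquad|\kappa_j-\kappa_l|\simeq hN^{-2}|j-l| .
\end{equation}
The function $v_j$ travels along the rays $t=s-\kappa_jx$. Let $J_{j,s}$ be the interval of those $x$ for which $s-\kappa_jx\in[0,1]$. Its length is of order $N^2$. We shall prove that
\begin{equation}\label{packet}
\sum_j\int_\R b_j(s)^2ds\lesssim N^{-4+2\mu},\qquad\mbox{where}\quad b_j(s):=\sup_{x\in J_{j,s}}|v_j(s-\kappa_jx,x)| .
\end{equation}

We first remove the high frequencies from the potential. Choose a dyadic $M_0\simeq N$ such that $\kappa_j\le\eta M_0^{-2}$ for all $j$. Let $u^\flat:=\psi_0(D_t/M_0^3)u$ and $a^\flat:=f'(u^\flat)$. Since $\|u-u^\flat\|_{L^\infty L^2}\lesssim N^{-1}$, estimate (\ref{prod}) gives $\|(a-a^\flat)qV_N\|\lesssim N^{-3+\mu}$. So (\ref{first}) remains true with $a^\flat$ in place of $a$ and with a new remainder $F_N^\flat$ obeying the same bound.

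Applying $\omega_j$ to this equation, we get
\begin{equation}\label{transport}
(\partial_x-\kappa_j\partial_t)v_j=i\big[p(\tau_j)-\kappa_j\tau_j+a^\flat q(\tau_j)\big]v_j+r_j+g_j,
\end{equation}
where $g_j:=i[\omega_j,a^\flat]qV_N$ and
\[
r_j:=i\big[p-p(\tau_j)-\kappa_j(D_t-\tau_j)\big]v_j+ia^\flat\big[q-q(\tau_j)\big]v_j+\omega_jF^\flat_N .
\]
On the frequency support of $v_j$, the two symbols in $r_j$ are $O(N^{-5}h^{-2})=O(N^{-2})$ and $O(N^{-4}h^{-1})=O(N^{-5/2})$. By Plancherel's theorem,
\begin{equation}\label{rj}
\sum_j\|r_j\|^2\lesssim N^{-6+2\mu}.
\end{equation}

The commutator $g_j$ is controlled by the oscillation of $u^\flat$ over times of order $h$,
\[
W(t,x):=\sup_{\theta\in\R}\la\theta/h\ra^{-4}|\delta_\theta u^\flat(t,x)| .
\]
Indeed, if $\check\omega$ denotes the kernel of $\omega(D_t)$, then
\[
g_j(t,x)=i\int_\R e^{ij\theta/h}\,h^{-1}\check\omega(\theta/h)\,\delta_{-\theta}a^\flat(t,x)\,(qV_N)(t-\theta,x)\,d\theta .
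\]
We split the integral into intervals of length $2\pi h$, apply Bessel's inequality in $j$ on each of them, and sum using the rapid decay of $\check\omega$. Since $|\delta_{-\theta}a^\flat|\lesssim\la\theta/h\ra^4W^\alpha$, this gives
\[
\sum_j|g_j(t,x)|^2\lesssim W(t,x)^{2\alpha}\int_\R h^{-1}\la\theta/h\ra^{-2}|(qV_N)(t-\theta,x)|^2d\theta .
\]
With the convention $0/0=0$, it follows that
\begin{equation}\label{gj}
\sum_j\|W^{-\alpha}g_j\|^2\lesssim\|qV_N\|^2\lesssim N^{-4}.
\end{equation}

Next, we estimate $W$ along a ray. Let $1\le M\le M_0$, $h_M:=\max(h,\eta^{-1}M^{-3})$, and $t\in[0,1]$. The time frequencies of $u_M$ are $O(M^3)$. Writing $u_M$ as its own convolution with a Schwartz kernel, and omitting the variable $x$, we find
\begin{align*}
|u_M(t+\theta)|^2+M^{-6}|\partial_tu_M(t+\theta)|^2
&\lesssim M^3\int_\R\la M^3(t+\theta-t')\ra^{-6}|u_M(t')|^2dt'\\
&\lesssim\la\theta/h\ra^6M^3\int_\R\Big\la\frac{t-t'}{h_M}\Big\ra^{-2}|V_M(t')|^2dt' .
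\end{align*}
In the second line we used $\la M^3z\ra^{-6}\le\la z/h_M\ra^{-2}\la z\ra^{-4}$ and $\la t+\theta-t'\ra^{-4}\lesssim\la\theta\ra^4\zeta(t')^2$. We bound $\delta_\theta u_M$ by the values of $u_M$ if $hM^3\ge1$, and by those of $\partial_tu_M$ otherwise. Since $\min(1,hM^3)^2h_M\lesssim h$, we obtain in both cases
\[
\sup_\theta\la\theta/h\ra^{-8}|\delta_\theta u_M(t,x)|^2\lesssim hM^3\int_\R\frac1{h_M}\Big\la\frac{t-t'}{h_M}\Big\ra^{-2}|V_M(t',x)|^2dt' .
\]
Put $t=s-\kappa_jx$ and integrate over $x\in J_{j,s}$. By Lemma \ref{lem-flux}, the result is $O(hM^{1+\mu})$. Summing the square roots over dyadic $M\le M_0$ gives
\[
\int_{J_{j,s}}W(s-\kappa_jx,x)^2dx\lesssim hN^{1+\mu}=N^{-1/2+\mu}.
\]
By H\"older's inequality and the assumption $\alpha>\frac45$,
\begin{equation}\label{Wray}
\int_{J_{j,s}}W(s-\kappa_jx,x)^{2\alpha}dx\lesssim N^{2(1-\alpha)}N^{-\alpha/2+\alpha\mu}=N^{2-5\alpha/2+\alpha\mu}\le N^\mu .
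\end{equation}

The bracket in (\ref{transport}) is real. Hence the derivative of $|v_j|$ along a ray is bounded in absolute value by $|r_j|+|g_j|$. We compare the supremum of $|v_j|$ with its average and use the Cauchy--Schwarz inequality and (\ref{Wray}). For almost every $s$, this yields
\[
b_j(s)^2\lesssim\int_{J_{j,s}}\Big(N^{-2}|v_j|^2+N^2|r_j|^2+N^\mu W^{-2\alpha}|g_j|^2\Big)(s-\kappa_jx,x)\,dx .
\]
Integrating in $s$, summing in $j$, and using $\sum_j\|v_j\|^2\lesssim N^{-2}$, (\ref{rj}), and (\ref{gj}), we arrive at (\ref{packet}).

\subsection{Overlap of wave packets}

Let $k_h(z):=h^{-1}\la z/h\ra^{-2}$. The function $v_j$ is uniformly bounded, and its time frequencies lie in an interval of length $2/h$. So it equals its own convolution with a modulated Schwartz kernel of width $h$. For $t\in[\frac13,\frac23]$, the times outside $[0,1]$ contribute $O(N^{-10})$ to this convolution. Consequently,
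\begin{equation}\label{dom}
|V_N(t,x)|\lesssim\sum_j(k_h*b_j)(t+\kappa_jx)+N^{-8},\qquad t\in[\tfrac13,\tfrac23],\quad x\in\R .
\end{equation}

Let $X:[0,1]\to\R$ be measurable and let $0\le\gamma\in L^2(0,1)$. By the Cauchy--Schwarz inequality and the bound $k_h*k_h\lesssim k_h$,
\begin{equation}\label{TT}
\begin{split}
&\Big(\int_0^1\gamma(t)\sum_j(k_h*b_j)(t+\kappa_jX(t))\,dt\Big)^2\\
&\qquad\lesssim\Big(\sum_j\|b_j\|_{L^2}^2\Big)\int_0^1\!\!\int_0^1\gamma(t)\gamma(t')\sum_jk_h\big(t-t'+\kappa_j(X(t)-X(t'))\big)\,dt\,dt' .
\end{split}
\end{equation}
We claim that
\begin{equation}\label{count}
\sum_jk_h(d+\kappa_jz)\lesssim\frac{1}{h(|d|+h)},\qquad|d|\le1,\quad z\in\R .
\end{equation}
If $|\kappa_jz|\le|d|/2$ for all $j$, the sum is $O(h^{-2}\la d/h\ra^{-2})$, which is enough. Otherwise $|z|\gtrsim N^2|d|$, and by (\ref{slopes}) the points $(d+\kappa_jz)/h$ are separated by at least $c|d|$. The sum is then $O(h^{-1}|d|^{-1})$. It is also trivially $O(h^{-2})$, and (\ref{count}) follows.

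By (\ref{count}) and Schur's test, the double integral in (\ref{TT}) is at most $Ch^{-1}(\log N)\|\gamma\|_{L^2}^2$. Since $X$ and $\gamma$ are arbitrary, (\ref{packet}) and (\ref{dom}) give
\[
\|u_N\|_{L^2((\frac13,\frac23),L^\infty)}^2\lesssim N^{-4+2\mu}N^{3/2}\log N=N^{-5/2+2\mu}\log N .
\]
All our assumptions are invariant under time translations. Hence (\ref{goal}) holds, and the proof of Theorem \ref{th-reg} is complete.

\section{Loss of Lipschitz dependence below the threshold}

Let $f$ be given by (\ref{power}), with $\alpha$ and $s$ as in Theorem \ref{th-sharp}. We place an oscillating packet on a long positive plateau. The logarithmic derivative is then bounded, and an $L^2$ estimate of the type used in \cite{CP} applies.

\subsection{Comparison with a positive function}

Let $U>0$ be smooth and rapidly decaying in $x$, with residual $Z:=U_t+U_{xxx}+f(U)_x$. Let $u$ be any weak solution and put $w=u-U$. By (\ref{L2id}) and the identity $\int\partial_x[\Phi(U+w)-\Phi(U)-f(U)w]\,dx=0$,
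\[
\frac12\frac{d}{dt}\|w\|_{L^2}^2=-\int_\R U_x\big[f(U+w)-f(U)-f'(U)w\big]dx-\int_\R Zw\,dx .
\]
The bracket is $O(U^{\alpha-1}w^2)$. This follows from Taylor's formula if $|w|\le U/2$, and from the bound $C|w|^{1+\alpha}$ otherwise. Hence
\begin{equation}\label{weakstrong}
\frac{d}{dt}\|w\|_{L^2}\le C\|U\|_{L^\infty}^\alpha\|\partial_x\log U\|_{L^\infty}\|w\|_{L^2}+\|Z\|_{L^2}.
\end{equation}

\subsection{Proof of Theorem \ref{th-sharp}}

For $|r|<1$, expand in a cosine series
\[
f(1+r\cos\vartheta)=c_0(r)+r\,\Omega(r)\cos\vartheta+\sum_{k\ge2}c_k(r)\cos k\vartheta .
\]
The function $\Omega(r)=f'(1)+\frac18f'''(1)r^2+O(r^4)$ is analytic. It is not constant, because $f'''(1)\ne0$. The smooth function $\Gamma(r,\vartheta):=\sum_{k\ge2}(k^2-1)^{-1}c_k(r)\cos k\vartheta$ vanishes at $r=0$ and satisfies
\begin{equation}\label{Gamma}
\Gamma+\Gamma_{\vartheta\vartheta}+f(1+r\cos\vartheta)=c_0(r)+r\,\Omega(r)\cos\vartheta .
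\end{equation}

Fix $\beta>0$ so small that $\alpha(s+\frac14)+\beta(s+\frac12)<1$. For small $\eps>0$, set
\[
N:=\eps^{-\alpha-\beta},\qquad L:=\eps^{-\alpha/2-\beta},\qquad\Lambda:=N\eps^\alpha=\eps^{-\beta}.
\]
Then $1\le L\le N^2$ and $NL^{-2}\le1$, while $\Lambda\to\infty$ and $\eps N^sL^{1/2}\to0$ as $\eps\to0$. Let $\chi$ be smooth and positive, equal to $1$ on $[-5,5]$ and to $e^{-|x|}$ for large $|x|$. For $g\in C_0^\infty(-1,1)$ with $0\le g\le\frac12$, define
\[
U_g:=\eps\Big[\chi(x/N^2)+r\cos\vartheta+\eps^\alpha N^{-2}\Gamma(r,\vartheta)\Big],
\]
where
\[
y=\frac{x+3N^2t}{L},\qquad r=g(y),\qquad\vartheta=Nx+N^3t-\Lambda t\,\Omega(g(y)).
\]

We work on $0\le t\le\Theta/\Lambda$, where $\Theta$ is fixed and $\eps\to0$. Constants may depend on $g$ and $\Theta$ until further notice. The packet $|y|\le1$ stays in the region where $\chi=1$. Thus $U_g$ is a positive Schwartz function of $x$, and
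\[
U_g\lesssim\eps,\qquad|\partial_x\log U_g|\lesssim N,\qquad\|U_g(0)\|_{H^s}\lesssim\eps N+\eps N^sL^{1/2}\to0 .
\]
On the packet, direct differentiation gives
\begin{align*}
(\partial_t+\partial_x^3)(r\cos\vartheta)&=\Lambda r\,\Omega(r)\sin\vartheta+O(NL^{-2}),\\
(\partial_t+\partial_x^3)(\eps^\alpha N^{-2}\Gamma)&=\Lambda\,\partial_\vartheta(\Gamma+\Gamma_{\vartheta\vartheta})+O(\eps^\alpha),\\
\eps^{-1}f(U_g)_x&=\Lambda\,\partial_\vartheta f(1+r\cos\vartheta)+O(\eps^\alpha).
\end{align*}
The terms of order $\Lambda$ cancel by (\ref{Gamma}), so $Z=O(\eps)$ on the packet. Off the packet, $U_g=\eps\chi(x/N^2)$, and the $L^2$ norm of $Z$ there is $O(\eps/N)$. Hence $\|Z\|_{L^2}\lesssim\eps L^{1/2}$.

The growth rate in (\ref{weakstrong}) is $O(\Lambda)$. Therefore every weak solution $u_g$ with datum $U_g(0)$ satisfies
\begin{equation}\label{approx}
\|u_g(t)-U_g(t)\|_{L^2}\lesssim\Lambda^{-1}\eps L^{1/2}=o(\eps L^{1/2}),\qquad0\le t\le\Theta/\Lambda .
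\end{equation}

Now fix $g\not\equiv0$ with $0\le g\le\frac14$. For $\delta\in(0,1)$, take $\tilde g=(1+\delta)g$ and $\Theta=1/\delta$. At the initial time,
\[
0<\|U_g(0)-U_{\tilde g}(0)\|_{L^2}\le C\delta\,\eps L^{1/2},
\]
where $C$ does not depend on $\delta$ or $\eps$. At the time $t_\eps=\Theta/\Lambda$, estimate (\ref{approx}) and the Riemann--Lebesgue lemma give
\[
\lim_{\eps\to0}\frac{\|u_g(t_\eps)-u_{\tilde g}(t_\eps)\|_{L^2}^2}{\eps^2L}
=\frac12\int_\R g^2\,\Big|1-(1+\delta)e^{-i[\Omega(\tilde g)-\Omega(g)]/\delta}\Big|^2dy .
\]
As $\delta\to0$, the right-hand side tends to $\frac12\int g^2|1-e^{-ig\Omega'(g)}|^2dy$. This number is positive, since $r\Omega'(r)$ is small and nonzero for small $r>0$. Thus, for each small $\delta$ and all sufficiently small $\eps$, the quotient in Theorem \ref{th-sharp} is at least $c/\delta$, with $c>0$ independent of $\delta$. Choosing $\delta=1/n$ and then $\eps=\eps_n$ small enough completes the proof of Theorem \ref{th-sharp}.

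\subsection{Discussion}

For the powers (\ref{power}), Theorems \ref{th-main} and \ref{th-sharp} determine when the energy space carries a flow that is Lipschitz in $L^2$ on bounded sets, except for the single value $\alpha=\frac45$. At this value the iteration of Section 3 does not reach $\sigma=\frac54$, and Lemma \ref{lem-lin} would be needed at its endpoint $\nu=\frac13$.

Theorem \ref{th-sharp} does not assert non-uniqueness. Whether finite-energy solutions are unique for $\alpha\le\frac45$ is not decided here. For the Schamel equation, we also leave open the range $\frac74\le s<3$ and the global persistence of the $H^3$ regularity in Theorem \ref{th-H3}.

\end{document}
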